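\documentclass[journal]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{An Elementary Proof of the Joint Range Theorem for Pairs of $f$-divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harremo\"{e}s and Vajda showed that every point in the joint range of two
$f$-divergences is a convex combination of two points that come from
distributions on a two-element set. We give a short proof that uses only
Fubini's theorem and the intermediate value theorem.
\end{abstract}

\section{Divergences and earlier proofs}

\IEEEPARstart{T}{he} best possible inequalities between two $f$-divergences
can be read off from their joint range. Harremo\"{e}s and Vajda \cite{HV}
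proved that this range is determined by distributions on two points, and their
theorem has become a standard tool \cite[Ch.~7]{PW}.

Throughout, $f$ and $g$ are convex functions from $(0,\infty)$ to $\mathbb{R}$
that vanish at $1$. The limits $f(0)=\lim_{r\to0}f(r)$ and
$f^{\ast}(0)=\lim_{r\to\infty}f(r)/r$ exist in $(-\infty,\infty]$. For
probability measures $P$ and $Q$ with densities $p$ and $q$ with respect to any
dominating measure, the $f$-divergence is
\begin{equation}
D_f(P,Q)=\int_{\{q>0\}}f\Big(\frac pq\Big)\,dQ+f^{\ast}(0)\,P(q=0),
\label{def}
\end{equation}
where $0\cdot\infty=0$.

We use this formula in a symmetric form. Take $\mu=(P+Q)/2$ as the dominating
measure, so that $p=1+T$ and $q=1-T$ for a function $T$ with values in
$[-1,1]$. The law $\nu$ of $T$ under $\mu$ has mean zero. Put
\[
F(t)=(1-t)\,f\Big(\frac{1+t}{1-t}\Big),\qquad -1<t<1,
\]
and extend $F$ by its limits $F(-1)=2f(0)$ and $F(1)=2f^{\ast}(0)$. Since
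$P(q=0)=2\nu(\{1\})$, formula (\ref{def}) becomes
\begin{equation}
D_f(P,Q)=\int F(T)\,d\mu=\int F\,d\nu. \label{sym}
\end{equation}
The function $F\colon[-1,1]\to(-\infty,\infty]$ is continuous, and hence
bounded below. We define $G$ from $g$ in the same way.

\begin{example}
\label{ex}
The $L^1$-distance has $f(r)=|r-1|$ and $F(t)=2|t|$. The LeCam divergence has
$g(r)=(r-1)^2/(4r+4)$ and $G(t)=t^2/2$.
\end{example}

The proof in \cite{HV} applies the Choquet--Bishop--de Leeuw theorem to a set
of measures and classifies the extreme points. It continues with
Carath\'{e}odory's theorem and a curve-crossing argument, and ends with an
approximation by finite $\sigma$-algebras. The account in \cite[Ch.~7]{PW} also
rests on extreme points and on Carath\'{e}odory's theorem, in Fenchel's form
for connected sets. Guntuboyina, Saha and Schiebinger \cite[Sec.~4.2]{GSS} give
a short argument of Carath\'{e}odory type, which they credit to a referee, for
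any number of divergences. It bounds the size of the alphabet, and the passage
to binary pairs is a further step.

The ingredients of our proof are classical. Up to scaling, $\nu$ is Blackwell's
standard measure \cite{Blackwell}. Birnbaum \cite{Birnbaum} showed that an
experiment with two hypotheses is a mixture of experiments with two outcomes,
and Kontorovich \cite{Kontorovich} has recently used such a decomposition for
another problem on $f$-divergences. Our mixing measure is the one familiar from
the Skorokhod embedding; see \cite[Ch.~14]{Kallenberg} and \cite{Pinelis}.
Lemma~\ref{mean} is a planar mean value theorem of a known kind, closely
related to Fenchel's theorem \cite{Fenchel}. Jankovi\'{c} and Merkle \cite{JM}
prove it for curves in any dimension and trace it to Kowalewski. We prove both
the mixture formula and the lemma below.

Our contribution is the observation that these two facts give the whole
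theorem at once. The mixture formula writes the pair of divergences as the mean
of a continuous map on a rectangle, and in the plane such a mean can be located
by looking at angles. We need no extreme points, no form of Carath\'{e}odory's
theorem, no separation theorem and no reduction to finite alphabets. Singular
parts and infinite values of $f(0)$ or $f^{\ast}(0)$ do not lead to separate
cases.

\section{Joint range of two $f$-divergences}

Write $D=(D_f,D_g)$ and $\Phi=(F,G)$. Let $I$ be the set on which both $F$ and
$G$ are finite. It is an interval with $(-1,1)\subseteq I\subseteq[-1,1]$, and
$\Phi\colon I\to\mathbb{R}^2$ is continuous.

\begin{definition}
\label{ach}
As in \cite{HV}, we call $z\in\mathbb{R}^2$ \emph{achievable} if $z=D(P,Q)$ for
two probability measures on some measurable space, and \emph{$d$-achievable} if
the space can be taken to have $d$ points. The achievable points form the
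\emph{joint range}.
\end{definition}

\begin{lemma}
\label{mean}
Let $\rho$ be a probability measure on a product $R$ of two intervals, and let
$B\colon R\to\mathbb{R}^2$ be continuous and $\rho$-integrable. Then
$\int B\,d\rho$ is a convex combination of two values of $B$.
\end{lemma}

\begin{proof}
Identify $\mathbb{R}^2$ with $\mathbb{C}$ and translate so that
$\int B\,d\rho=0$. If the claim fails, then $B$ never vanishes and no two of
its values point in opposite directions. Rotate so that some value is a
positive real number. Then no value is a negative real number, so the principal
argument of $B$ is continuous on $R$.

The range of the argument is therefore an interval, and no two of its elements
differ by $\pi$. Such an interval lies in $[c,c+\pi)$ or in $(c,c+\pi]$ for
some $c$. After a rotation, and a reflection in the second case, all arguments
lie in $[0,\pi)$. Now $\operatorname{Im}B$ is nonnegative and has integral
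zero, so it vanishes almost everywhere. Thus $B$ is real and positive almost
everywhere, which contradicts $\int B\,d\rho=0$.
\end{proof}

The next two theorems are those of \cite{HV}. The first is the easy direction,
and we give its usual proof.

\begin{theorem}
\label{convex}
The joint range is convex. A convex combination of two $2$-achievable points is
$4$-achievable.
\end{theorem}

\begin{proof}
Place two pairs $(P_0,Q_0)$ and $(P_1,Q_1)$ on disjoint spaces. On the union
let $P=(1-\lambda)P_0+\lambda P_1$ and $Q=(1-\lambda)Q_0+\lambda Q_1$. On each
part, $T$ is the function belonging to the original pair, so (\ref{sym}) gives
\[
D(P,Q)=(1-\lambda)D(P_0,Q_0)+\lambda D(P_1,Q_1).
\]
If both spaces have two points, the union has four.
\end{proof}

\begin{theorem}
\label{main}
Every achievable point is a convex combination of two $2$-achievable points.
In particular it is $4$-achievable, and the joint range is the convex hull of
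the $2$-achievable points.
\end{theorem}

\begin{proof}
Let $R=I_-\times I_+$, where $I_-=I\cap[-1,0]$ and $I_+=I\cap(0,1]$. For
$(a,b)\in R$, give two points the $\mu$-masses $b/(b-a)$ and $-a/(b-a)$, and
let $T$ take the values $a$ and $b$ on them. Then $T$ has mean zero, so
$(1+T)\mu$ and $(1-T)\mu$ are probability measures. By (\ref{sym}), the point
\begin{equation}
B(a,b)=\frac{b\,\Phi(a)-a\,\Phi(b)}{b-a} \label{binary}
\end{equation}
is $2$-achievable. The map $B$ is continuous on $R$.

Now let $z=D(P,Q)\in\mathbb{R}^2$, and let $\nu$ be as in (\ref{sym}). Since
$z$ is finite and $F,G$ are bounded below, $\nu(I)=1$ and $\Phi$ is
$\nu$-integrable. We may assume $P\neq Q$, since otherwise $z=(0,0)$ is itself
$2$-achievable. Then $\nu$ has mean zero and is not concentrated at $0$, so
\[
m:=\int_{I_+}b\,d\nu(b)=-\int_{I_-}a\,d\nu(a)>0.
\]
For every $\nu$-integrable $h$, Fubini's theorem gives
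\begin{multline*}
\iint_R\big(b\,h(a)-a\,h(b)\big)\,d\nu(a)\,d\nu(b)\\
=m\int_{I_-}h\,d\nu+m\int_{I_+}h\,d\nu=m\int h\,d\nu.
\end{multline*}
The choice $h=1$ shows that
\[
d\rho(a,b)=\frac{b-a}{m}\,d\nu(a)\,d\nu(b)
\]
is a probability measure on $R$. The choice $h=\Phi$ shows that $B$ is
$\rho$-integrable with $\int B\,d\rho=z$. By Lemma~\ref{mean}, $z$ is a convex
combination of two values of $B$. The remaining assertions follow from
Theorem~\ref{convex}.
\end{proof}

The $2$-achievable points are exactly the points of $B(R)$. Indeed, for a
binary pair with $P\neq Q$ the function $T$ takes two values $a<0<b$, whose
masses are forced by the zero mean, and $P=Q$ gives $B(0,b)=(0,0)$. The joint
range is thus the convex hull of the image of the rectangle $R$ under
(\ref{binary}).

\section{Examples}

We end by examining how far the statement can be changed. Nothing in this
section is used in the proof above.

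\subsection{Total variation and LeCam divergence}

For the pair in Example~\ref{ex} we have $I=[-1,1]$. With $s=-a$,
\[
B(a,b)=\Big(\frac{4sb}{s+b},\ \frac{sb}{2}\Big).
\]
Since $4sb\le(s+b)^2$ and $s+b\le2$, every such point $(x,y)$ lies in the
convex region
\[
x^2/8\le y\le x/4 .
\]
The choice $s=b$, together with the origin, traces the whole lower boundary,
and the convex hull of that arc is the region. Hence the region is the joint
range, and we recover the well-known bounds between these divergences.

The point $(1,1/4)$ belongs to the region. It is not $2$-achievable, because
that would require both $sb=1/2$ and $s+b=2$, while $s,b\le1$. So a single
binary pair does not suffice in Theorem~\ref{main}.

\subsection{Alphabets with three points}

The count of four points can be lowered if one is willing to quote more. By
\cite[Theorem~2]{JM}, if $h_1,\dots,h_n$ are continuous and integrable with
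respect to a probability measure $\nu$ on an interval, then there are points
$t_1,\dots,t_n$ in the interval and a probability vector $(w_1,\dots,w_n)$ with
$\int h_k\,d\nu=\sum_iw_ih_k(t_i)$ for all $k$. Apply this to the three
functions $t$, $F$ and $G$ on $I$. The vectors with entries $w_i(1+t_i)$ and
$w_i(1-t_i)$ are probability vectors, and by (\ref{sym}) they achieve
$\int\Phi\,d\nu$. So every achievable point is $3$-achievable. This is the
method of \cite[Sec.~4.2]{GSS}, applied in the variable $t$, in which the set
$\{q=0\}$ needs no point of its own. By the previous example, three cannot be
replaced by two.

\subsection{Information divergence and $\chi^2$-divergence}

Let $f(r)=r\ln r$ and $g(r)=(r-1)^2/2$. On a finite set, each of these
divergences is finite precisely when $P\ll Q$. If $Q$ is uniform on $(0,1)$ and
$P$ has density $1/(2\sqrt{x})$, then $D_f$ is finite and $D_g$ is infinite.
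No convex combination of values of $D$ on binary pairs has this property. The
restriction to points of $\mathbb{R}^2$ in Definition~\ref{ach}, which is also
made in \cite{HV}, is therefore necessary.

\end{document}
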